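\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}

\begin{document}
\title[Finite past innovations]{Finite past innovations of Gaussian processes with stationary increments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G25; Secondary 60G15, 60G22, 47B35}

\begin{abstract}
We study an arbitrary $d$-dimensional Gaussian process with stationary increments which is observed from time zero. We show that one explicit $d$-dimensional martingale carries all the information that does not arrive by jumps, so that the continuous Hida--Cram\'er multiplicity is at most $d$. We then give a Wiener-type test on the spectral measure under which the process has the same filtration as a $d$-dimensional Brownian motion. The test is necessary and sufficient for scalar spectral densities of dominated variation. The results apply to fractional processes with long-range dependence, and yield the triangular factorization of positive invertible block Wiener--Hopf operators.
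\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

We consider an $\R^d$-valued centered Gaussian process $X=(X(t):t\in\R)$ which is continuous in mean square, vanishes at $t=0$, and has stationary increments. Its law is encoded in the \textit{spectral measure} $\mu$, a nonnegative definite $d\times d$ matrix measure on $\R$ with $\int(1+\xi^2)^{-1}\tr\mu(d\xi)<\infty$. For step functions $\phi:\R\to\C^d$,
\begin{equation}\label{eq:1.1}
E\Bigl|\sum_{j=1}^d\int\phi_j\,dX_j\Bigr|^2=\int_{\R}\hat\phi(\xi)^*\mu(d\xi)\hat\phi(\xi),
\qquad \hat\phi(\xi):=\int e^{is\xi}\phi(s)\,ds.
\end{equation}
We write $f$ for the density of the absolutely continuous part of $\mu$. No further condition is imposed on $X$ unless we say so. For $t\ge0$, let $M_t=M_t(X)$ be the closed linear span of the components of $X(s)$, $0\le s\le t$, and let $P_t$ be the orthogonal projection onto $M_t$. Thus $P_tX(T)$ is the predictor of $X(T)$ from the finite past $[0,t]$.

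The model case is fractional Brownian motion (fBm). For fBm, Molchan and Golosov \cite{MG} found a Brownian motion $B$ and a deterministic kernel $K$ with
\begin{equation}\label{eq:1.2}
X(t)=\int_0^tK(t,s)\,dB(s),\qquad M_t(X)=M_t(B),\qquad t\ge0.
\end{equation}
We call a $d$-dimensional standard Brownian motion with this property a \textit{Brownian innovation} of $X$. It solves all the finite past prediction problems at once, since
\begin{equation}\label{eq:1.3}
P_tX(T)=\int_0^tK(T,s)\,dB(s),\qquad 0\le t\le T.
\end{equation}
It also makes the filtration of $X$ Brownian. Martingale representation and Girsanov's theorem then become available for systems driven by $X$; see Norros et al.\ \cite{NVV}.

A general Gaussian process has no such representation. By the theory of Hida \cite{Hi} and Cram\'er \cite{Cr}, it is built from independent Gaussian martingales, whose number, the \textit{multiplicity}, is arbitrary even for a scalar process. For example, $W_1(t)+F(t)W_2(t)$, with independent Brownian motions $W_1,W_2$, has multiplicity two for suitable absolutely continuous $F$ (Hitsuda \cite{Ht2}). A stationary process observed from time $-\infty$ has multiplicity at most $d$, because the time shift acts on its filtration (Hanner \cite{Ha}, Kallianpur and Mandrekar \cite{KM}). This symmetry is lost when observation starts at time $0$. Two problems arise: how many martingales are then needed, and when can they be taken to be Brownian motions?

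To answer the first, fix $\lambda>0$ and put
\begin{equation}\label{eq:1.4}
N(t):=P_t\int_0^\infty e^{-\lambda s}\,dX(s),\qquad t\ge0.
\end{equation}
Let $N^c$ be the continuous part of this martingale, and let $M_{u+}:=\bigcap_{t>u}M_t$. We prove that, \textit{for every} $X$,
\begin{equation}\label{eq:1.5}
M_t(X)=M_t(N^c)\oplus\bigoplus_{0\le u<t}(M_{u+}\ominus M_u),\qquad t\ge0,
\end{equation}
and that the filtration jumps exactly when $N$ does (Theorem \ref{thm:3.4}). So the continuous multiplicity never exceeds $d$. The jumps cannot be omitted, and they may have infinite dimension.

For the second problem, we show that $X$ has a Brownian innovation if and only if a certain finite past prediction error is nonsingular and absolutely continuous in the length of the past (Theorem \ref{thm:4.1}). We then turn this into a test on $\mu$. Put
\begin{equation}\label{eq:1.6}
\Lambda_\mu(\lambda):=\frac{\exp\int p_\lambda(\xi)\log\det f(\xi)\,d\xi}{\det\int p_\lambda(\xi)\,\mu(d\xi)},
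\qquad p_\lambda(\xi):=\frac{\lambda}{\pi(\lambda^2+\xi^2)},
\end{equation}
with $\Lambda_\mu:=0$ if the numerator vanishes. Then $0\le\Lambda_\mu\le1$. We prove that $X$ has a Brownian innovation whenever
\begin{equation}\label{eq:1.7}
\int_1^\infty\Lambda_\mu(\lambda)\,\frac{d\lambda}{\lambda}=\infty
\end{equation}
(Theorem \ref{thm:4.5}); a version for differentiable processes is Theorem \ref{thm:4.6}. The test requires no smoothness or monotonicity of $f$. It is necessary as well as sufficient when $d=1$ and $f$ is of dominated variation (Theorem \ref{thm:5.1}). We do not claim that it is necessary in general.

Besides fBm, the representation (\ref{eq:1.2}) is known for processes equivalent to Brownian motion (Hitsuda \cite{Ht1}), and for a class of mixed processes which contains the sum of a Brownian motion and an fBm (Cai et al.\ \cite{CCK}). Inoue and Anh \cite{IA2} computed finite past predictors, by alternating projections, for a class of long-range dependent moving averages with completely monotone coefficient. Our results determine the innovation of every process in their class, and their series make it explicit (Example \ref{exmp:5.2}).

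For $d=1$, finite past prediction is governed by the theory of Krein and de Branges; see Dym and McKean \cite{DM}. The scalar multiplicity bound can be extracted from that theory, and we claim no novelty for it. For $d\ge2$, Arov and Dym \cite{AD} developed prediction by de Branges spaces, but we know of no earlier multiplicity bound for general $\mu$. When $d=1$, the quantity $-\log\Lambda_\mu(\lambda)$ is the entropy function of Bessonov and Denisov \cite{BD} at the point $i\lambda$. Bessonov \cite{Be} used this circle of ideas to prove that every bounded, positive and invertible scalar Wiener--Hopf operator has a triangular factorization, which answered a question of Sakhnovich. His theorem amounts to (\ref{eq:1.2}) for scalar densities bounded above and below, and is the closest predecessor of our test. The test (\ref{eq:1.7}) appears to be new even for $d=1$. It also gives the factorization for matrix symbols (Theorem \ref{thm:5.5}).

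We use no inverse spectral theory. Integration defines a Volterra operator which leaves each $M_t$ invariant and whose resolvent grows slowly in one direction. This forces a trace inequality, from which both (\ref{eq:1.5}) and (\ref{eq:1.7}) follow. The operator is that of the triangular models of Liv\v{s}ic and Brodskii, and the inequality is a relative of Krein's formula for exponential type; see Gohberg and Krein \cite{GK2}.

Notation, elementary properties and examples are collected in \S\ref{sec:2}. The multiplicity problem is solved in \S\ref{sec:3}, and Brownian innovations are studied in \S\ref{sec:4}. The applications are in \S\ref{sec:5}.

\section{Basic properties and examples}\label{sec:2}

We complexify all spans. By (\ref{eq:1.1}), we identify the span of $X$ with $\mathcal H:=L^2(\mu)$. A random vector such as $X(t)$ is regarded as the operator $v\mapsto\sum_jv_jX_j(t)$ from $\C^d$ to $\mathcal H$. For a real random vector $Z$, the matrix $Z^*Z$ is then its covariance. Our proofs use only the geometry of $\mathcal H$. They therefore apply to any matrix measure $\mu$ as in \S\ref{sec:1}, whether or not it comes from a real process, if ``Brownian motion'' is read as ``process with orthonormal increments''.

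For an interval $I$ containing $0$, let $M_I$ be the span of $X(s)$, $s\in I$. Let $P_I$ be the projection onto $M_I$, and $P_I^\perp:=1-P_I$. We have $M_0=\{0\}$, and $t\mapsto P_t$ is left continuous. The time shift $U_t$ is multiplication by $e^{it\xi}$.

For $\re z\ne0$, let $G_z$ be multiplication by $(z-i\xi)^{-1}$, and define $Z_z:\C^d\to\mathcal H$ by $Z_zv:=(z-i\xi)^{-1}v$. Then
\[
Z_z=\int_0^\infty e^{-zs}dX(s)\quad(\re z>0),\qquad
Z_z=-\int_{-\infty}^0e^{-zs}dX(s)\quad(\re z<0).
\]
By the uniqueness theorem for Laplace transforms, these two families span $M_{[0,\infty)}$ and $M_{(-\infty,0]}$, respectively. We put
\[
L_t(z):=M_t+Z_z\C^d.
\]

Let $\mathcal D_t$ be the space of functions $\phi:[0,\infty)\to\C^d$ of bounded variation which vanish on $(t,\infty)$, and let $J\phi:=\hat\phi\in\mathcal H$. Integration by parts shows that $J\mathcal D_t$ is a dense subspace of $M_t$, and that $\|J\phi\|$ is at most a constant times the variation of $\phi$. For $z\in\C$, put
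\[
(R_z\phi)(s):=-\int_s^\infty e^{z(u-s)}\phi(u)\,du,\qquad
a_z(\phi):=\int_0^\infty e^{zu}\phi(u)\,du.
\]

\begin{lem}\label{lem:2.1}
We have $R_z\mathcal D_t\subset\mathcal D_t$ and $R_z-R_w=(w-z)R_zR_w$. For $\re z\neq0$,
\begin{equation}\label{eq:2.1}
G_zJ\phi=JR_z\phi+Z_za_z(\phi),\qquad\phi\in\mathcal D_t.
\end{equation}
In particular, $G_zM_t\subset L_t(z)$.
\end{lem}

\begin{proof}
Fubini's theorem gives the resolvent identity, as well as
$\widehat{R_z\phi}(\xi)=(\hat\phi(\xi)-a_z(\phi))/(z-i\xi)$. The last assertion holds because $L_t(z)$ is closed.
\end{proof}

\begin{lem}\label{lem:2.2}
The integer $r(t):=\rank P_t^\perp Z_z$ does not depend on $z$ in the half-plane $\re z>0$. It is nonincreasing in $t$.
\end{lem}

\begin{proof}
Fix $w$ with $\re w>0$. The operator $T_z:=1+(z-w)G_w$ satisfies $T_zZ_z=Z_w$ and $T_zM_t\subset L_t(w)$. Its inverse is $1+(w-z)G_z$, which has the same properties with $z$ and $w$ interchanged. So $T_z$ maps $L_t(z)$ onto $L_t(w)$. Hence $T_z:M_t\to L_t(w)$ is a Fredholm operator of index $-\dim(L_t(z)/M_t)$. The index is continuous in $z$, and therefore constant. The monotonicity is clear.
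\end{proof}

For $\lambda>0$, we introduce the prediction error matrices
\[
\Sigma_\lambda(t):=Z_\lambda^*P_t^\perp Z_\lambda,\qquad
S_\lambda(t):=Z_\lambda^*P_{[-t,0]}^\perp Z_\lambda,\qquad
S_\lambda(\infty):=Z_\lambda^*P_{(-\infty,0]}^\perp Z_\lambda.
\]
Both $\Sigma_\lambda$ and $S_\lambda$ are nonincreasing. The martingale $N(t)=P_tZ_\lambda$ of (\ref{eq:1.4}) has covariance $\Sigma_\lambda(0)-\Sigma_\lambda(t)$.

\begin{lem}\label{lem:2.3}
We have
\begin{equation}\label{eq:2.2}
\Sigma_\lambda(t)=e^{-2\lambda t}S_\lambda(t),\qquad
Z_\lambda^*P^\perp_{(-\infty,t]}Z_\lambda=e^{-2\lambda t}S_\lambda(\infty).
\end{equation}
Moreover, $\rank\Sigma_\lambda'(t)=r(t)$ for almost every $t$.
\end{lem}

\begin{proof}
The range of $Z_\lambda-e^{-\lambda t}U_tZ_\lambda=\int_0^te^{-\lambda s}dX(s)$ lies in $M_t$. Also $U_tM_{[-t,0]}=M_t$ and $U_tM_{(-\infty,0]}=M_{(-\infty,t]}$. This gives (\ref{eq:2.2}). Since $S_\lambda$ is nonincreasing, $-\Sigma_\lambda'\ge2\lambda\Sigma_\lambda$ almost everywhere. On the other hand, if $\Sigma_\lambda(t)v=0$, then $\Sigma_\lambda(u)v=0$ for $u>t$, whence $\Sigma_\lambda'(t)v=0$.
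\end{proof}

The next two examples show why the last term of (\ref{eq:1.5}) is needed.

\begin{exmp}\label{exmp:2.4}
Let $d=1$ and $\mu(d\xi)=\exp(-|\xi|^{1/2})d\xi$. All the derivatives of $X$ at $0$ exist, are linearly independent, and belong to $M_{0+}$. So $\dim M_{0+}=\infty$.
\end{exmp}

\begin{exmp}\label{exmp:2.5}
Let $\beta$ be the $1$-periodic extension of a Brownian bridge, let $Y$ be an independent stationary Ornstein--Uhlenbeck process, and put $X(t):=\beta(t)+\int_0^tY(s)ds$. Since $X(1+u)-X(u)=\int_u^{1+u}Y(s)ds$, we have $Y(1)-Y(0)\in M_{1+}$. Take a smooth compactly supported $v$ with $\int_0^1v=0$ and $v(1)\neq v(0)$. By the form of the Cameron--Martin spaces of $Y$ and $\beta$, there is a Gaussian variable $x$ with $E[xY(t)]=v(t)$ and $E[x\beta(t)]=-\int_0^tv$ for $0\le t\le1$. It is orthogonal to $M_1$ but not to $Y(1)-Y(0)$. So the filtration jumps at $t=1$.
\end{exmp}

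\section{Multiplicity problems}\label{sec:3}

No assumption on $\mu$ is made in this section. We write $\re V:=(V+V^*)/2$, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. A \textit{chain} is a totally ordered family of orthogonal projections. A \textit{gap} of a chain is the difference of two adjacent members. A maximal chain is closed under monotone limits, and its gaps have rank one. We use three classical facts.

\begin{itemize}
\item[(F1)] Every chain invariant under a compact operator is contained in a maximal chain invariant under that operator. A compact operator with an invariant maximal chain is quasinilpotent if and only if its compression to every gap is zero (Ringrose \cite{Ri}).
\item[(F2)] A quasinilpotent operator of trace class has trace zero (Lidskii's theorem; see \cite[Chapter III]{GK1}).
\item[(F3)] If $V$ is compact and quasinilpotent and $\re V$ is Hilbert--Schmidt, then $V$ is Hilbert--Schmidt and $\|V\|_2=\sqrt2\,\|\re V\|_2$ (see \cite[Chapter I]{GK2}).
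\end{itemize}

\subsection{Volterra operators}

In this subsection, we fix $0\le s<t$ such that
\begin{equation}\label{eq:3.1}
r(s)=r(t),
\end{equation}
and put $P:=P_t-P_s$ and $\mathcal M:=P\mathcal H$.

\begin{prop}\label{prop:3.1}
There are bounded operators $V_z$ on $\mathcal M$, $z\in\C$, such that $V_zPJ\phi=PJR_z\phi$ for $\phi\in\mathcal D_t$. The operator $V:=V_0$ has the following properties:
\begin{itemize}
\item[(a)] $V$ is quasinilpotent, $V_z=V(1+zV)^{-1}$, and $V$ leaves the chain $\{P_u-P_s:s\le u\le t\}$ invariant.
\item[(b)] $\log^+\|(1-\lambda V)^{-1}\|=o(\lambda)$ as $\lambda\to+\infty$.
\item[(c)] For $\lambda>0$, the range of $V_\lambda-PG_\lambda|_{\mathcal M}$ is contained in $PZ_\lambda\C^d$.
\item[(d)] $\re V$ has finite rank, and $V$ is Hilbert--Schmidt.
\end{itemize}
\end{prop}

\begin{proof}
Let $r:=r(t)$. If $r=0$, then $M_s=M_{[0,\infty)}$ and $\mathcal M=\{0\}$. So let $r\geq1$. Choose a $d\times r$ matrix $\Xi$ such that $Y:=P_t^\perp Z_1\Xi$ is injective. The $r\times r$ matrix $\Gamma(z):=Y^*Z_z\Xi$ is analytic in $\re z>0$, and $\Gamma(1)=Y^*Y$ is invertible.

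Suppose that $\det\Gamma(z)\ne0$. Then $P_s^\perp Z_z\Xi$ has rank $r$. By (\ref{eq:3.1}) and Lemma \ref{lem:2.2}, it has the same range as $P_s^\perp Z_z$. So $P_s^\perp Z_za_z(\phi)=P_s^\perp Z_z\Xi b$ for some $b\in\C^r$. Applying $Y^*$ and using (\ref{eq:2.1}), we find that $\Gamma(z)b=Y^*G_zJ\phi$. Therefore
\begin{equation}\label{eq:3.2}
PJR_z\phi=PG_zJ\phi-PZ_z\Xi\,\Gamma(z)^{-1}Y^*G_zJ\phi,\qquad\phi\in\mathcal D_t.
\end{equation}

Fix $c>0$. In the half-plane $\re z\ge c$, the norm $\|G_z\|$ is bounded and $\|Z_z\|\le C(1+|z|)$. Hence (\ref{eq:3.2}) gives
\[
\|PJR_z\phi\|\le\omega(z)\|J\phi\|\quad\text{on }\re z=c,\qquad
\omega(z):=\frac{C(1+|z|)^r}{|\det\Gamma(z)|}.
\]
The function $\det\Gamma(z)/(1+z)^r$ is bounded, analytic and not identically zero in $\re z\geq c$. So $\log\omega(c+i\xi)$ is integrable against $d\xi/(1+\xi^2)$.

The function $z\mapsto PJR_z\phi$ is entire. It is $O(1+|z|)$ in the \textit{left} half-plane $\re z\le c$, since the variation of $R_z\phi$ is. The logarithm of its norm is therefore majorized there by the Poisson integral of its boundary values:
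\begin{equation}\label{eq:3.3}
\|PJR_z\phi\|\le\|J\phi\|\exp\int p_{c-\re z}(\xi-\operatorname{Im}z)\log\omega(c+i\xi)\,d\xi,\qquad\re z<c.
\end{equation}
As $c$ is arbitrary, the map $J\phi\mapsto PJR_z\phi$ is well defined and bounded for every $z\in\C$. Its extension to $M_t$ vanishes on $M_s$, because $R_z\mathcal D_s\subset\mathcal D_s$. Its restriction to $\mathcal M$ is the required $V_z$.

The operators $V_z$ inherit the resolvent identity, so $1-zV_z$ is the inverse of $1+zV$ for every $z$. Together with $R_0\mathcal D_u\subset\mathcal D_u$, this proves (a). By dominated convergence, the integral in (\ref{eq:3.3}) is $o(\lambda)$ at $z=-\lambda$. Since $(1-\lambda V)^{-1}=1+\lambda V_{-\lambda}$, we get (b). Assertion (c) follows from (\ref{eq:2.1}) and $PG_\lambda M_s\subset PZ_\lambda\C^d$.

To prove (d), note that $1-2G_1$ is unitary and $G_1^*=-G_{-1}$. By Lemma \ref{lem:2.1}, the operators $P_t^\perp G_1P$ and $P_sG_1P$ have finite rank. So the compression of $1-2G_1$ to $\mathcal M$ is isometric modulo operators of finite rank. By (c), the same is true of $1-2V_1=(1-V)(1+V)^{-1}$. Hence
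\[
4\re V=(1+V)^*(1+V)-(1-V)^*(1-V)
\]
has finite rank. The skew-adjoint operator $V-\re V$ thus has the same essential spectrum as $V$, which is contained in $\{0\}$. So it is compact, and (F3) applies to $V$.
\end{proof}

\subsection{A trace inequality}

The following lemma is the main step in the proofs of both (\ref{eq:1.5}) and (\ref{eq:1.7}).

\begin{lem}\label{lem:3.2}
Let $V$ be a compact quasinilpotent operator such that $A:=\re V$ has finite rank and $\log^+\|(1-\lambda V)^{-1}\|=o(\lambda)$ as $\lambda\to+\infty$. Let $Q$ be an orthogonal projection which commutes with a maximal chain invariant under $V$. Then $\tr(QA)\le0$.
\end{lem}

\begin{proof}
We may assume that $n:=\rank A\geq1$. For $\lambda>0$, put $C_\lambda:=(1+\lambda V)(1-\lambda V)^{-1}$. Then
\[
C_\lambda^*C_\lambda-1=4\lambda(1-\lambda V^*)^{-1}A(1-\lambda V)^{-1}
\]
has rank $n$. Hence, for any two finite orthonormal systems $(u_k)$ and $(u_k')$ of equal size,
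\begin{equation}\label{eq:3.4}
\log\bigl|\det(\langle C_\lambda u_k,u'_l\rangle)\bigr|\le n\log^+\|C_\lambda\|=o(\lambda).
\end{equation}

For $j=0,1,\dots$, take the largest member $F$ of the chain with $\tr(F|A|)\le j/\lambda$, and also its immediate successor if it has one. Together with $0$, these form a finite partition $0=F_0<\dots<F_m=1$. Each block $e_k:=F_k-F_{k-1}$ either has rank one or satisfies $\tr(e_k|A|)\le1/\lambda$. The compression $V^{(k)}$ of $V$ to the range of $e_k$ is compact and quasinilpotent. Put $\beta_k:=\tr(e_kQA)$, so that $\sum_k\beta_k=\tr(QA)$.

If $e_k$ has rank one, then $V^{(k)}=0$ and $\beta_k=0$. Now suppose that $\beta_k>0$. Then $\lambda\beta_k\le1$, and (F3) gives $\lambda\|V^{(k)}\|\le\sqrt2$. The operator $e_kQAQe_k$ has rank at most $n$ and trace $\beta_k$. So there is a unit vector $x_k$ in the range of $e_k$ with $\langle Ax_k,x_k\rangle\ge\beta_k/n$. Put
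\[
y_k:=(1-\lambda V^{(k)})x_k,\qquad y_k':=(1+\lambda V^{(k)})x_k=e_kC_\lambda y_k.
\]
We have $\|y_k\|\le3$ and $\|y_k'\|^2-\|y_k\|^2=4\lambda\langle Ax_k,x_k\rangle$. Therefore
\[
\log\frac{\|y_k'\|}{\|y_k\|}\ge\frac12\log\Bigl(1+\frac{4\lambda\beta_k}{9n}\Bigr)\ge\frac{\lambda\beta_k}{9n}.
\]
We apply (\ref{eq:3.4}) to $u_k=y_k/\|y_k\|$ and $u_k'=y_k'/\|y_k'\|$, for those $k$ with $\beta_k>0$. The matrix is triangular, because $C_\lambda$ leaves the chain invariant, and its diagonal entries are $\|y'_k\|/\|y_k\|$. We obtain
\[
\frac{\lambda}{9n}\tr(QA)\le\frac{\lambda}{9n}\sum_{\beta_k>0}\beta_k\le o(\lambda).
\]
Dividing by $\lambda$ and letting $\lambda\to\infty$ completes the proof.
\end{proof}

\begin{prop}\label{prop:3.3}
Assume $(\ref{eq:3.1})$, and let $V$ be as in Proposition $\ref{prop:3.1}$. Let $Q$ be an orthogonal projection in $\mathcal M$ which commutes with a maximal chain invariant under $V$. Then, for $\lambda>0$, the operator $\re V_\lambda$ is of trace class and $\tr(Q\re V_\lambda)\le0$.
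\end{prop}

\begin{proof}
The operator $V_\lambda-V=-\lambda VV_\lambda$ is of trace class, since $V$ is Hilbert--Schmidt. The operator $QVV_\lambda$ leaves the chain invariant, and its compression to every gap is zero. By (F1) and (F2), its trace is zero. So $\tr(Q\re V_\lambda)=\tr(Q\re V)$, and Lemma \ref{lem:3.2} applies.
\end{proof}

\subsection{Canonical representations}

Let $P_{u+}$ be the projection onto $M_{u+}$, and put
\[
\Delta_u:=P_{u+}-P_u,\qquad P^c:=P_{[0,\infty)}-\sum_{u\ge0}\Delta_u.
\]
Only countably many $\Delta_u$ are nonzero. The continuous part of $N$ is $N^c(t)=P_tP^cZ_\lambda$. We can now describe the finite past of an arbitrary $X$.

\begin{thm}\label{thm:3.4}
For every $\lambda>0$, the following hold:
\begin{itemize}
\item[(a)] $M_{u+}\ne M_u$ if and only if $\Sigma_\lambda(u+)\ne\Sigma_\lambda(u)$.
\item[(b)] The equality $(\ref{eq:1.5})$ holds. There is a deterministic matrix kernel $K$ such that
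\[
P_tX(T)=\int_0^tK(T,s)\,dN^c(s)+\sum_{0\le u<t}\Delta_uX(T),\qquad0\le t\le T.
\]
\item[(c)] The continuous part of the chain $(P_t)$ has multiplicity at most $d$. Its absolutely continuous part has multiplicity exactly $r(t)$ at almost every $t$.
\end{itemize}
\end{thm}

\begin{proof}
Let $Q_0$ be the projection onto the orthogonal complement, in $P^c\mathcal H$, of the span of $N^c$. It commutes with every $P_u$, and $Q_0Z_\lambda=\lim_{t\to\infty}Q_0N^c(t)=0$. Let $Q_1$ be the sum of those $\Delta_u$ for which $\Delta_uZ_\lambda=0$. To prove (a) and (\ref{eq:1.5}), we must show that $Q':=Q_0+Q_1$ is zero.

Let $s<t$ satisfy (\ref{eq:3.1}), and put $Q:=Q'P$. By (F1), the chain $\{P_u-P_s\}$ extends to a maximal chain in $\mathcal M$ invariant under $V$. Apart from $P$, each member of it has the form $P_u-P_s+F$ with $F\le\Delta_u$. Since $Q\Delta_u$ is either $0$ or $\Delta_u$, the projection $Q$ commutes with this chain. As $QZ_\lambda=0$, Proposition \ref{prop:3.1}(c) gives $QV_\lambda Q=QG_\lambda Q$. Hence, by Proposition \ref{prop:3.3},
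\[
\tr\bigl(Q(\re G_\lambda)Q\bigr)\le0.
\]
But $\re G_\lambda$ is multiplication by $\lambda/(\lambda^2+\xi^2)$, which is positive and injective. So $Q'(P_t-P_s)=0$.

The level sets of $r$ are finitely many intervals. Thus countably many intervals $[s,t)$ with (\ref{eq:3.1}) cover $[0,\infty)$, except for the finitely many points $u$ with $r(u+)<r(u)$. At such a point, $\rank\Sigma_\lambda(u+)=r(u+)<\rank\Sigma_\lambda(u)$. So $\Delta_uZ_\lambda\neq0$, whence $Q'\Delta_u=0$. We conclude that $Q'=0$.

By (\ref{eq:1.5}), the vector $P^cX(T)$ is a Wiener integral with respect to $N^c$ over $[0,T]$. Applying $P_t$ gives the formula in (b). Finally, the Wiener integral identifies the continuous part of $(P_t)$ with the natural chain in $L^2$ of the continuous part of the $d\times d$ matrix measure $-d\Sigma_\lambda$. So (c) follows from Lemma \ref{lem:2.3}.
\end{proof}

Theorem \ref{thm:3.4} also covers every mean-square continuous stationary process $Y$ observed from time $0$, since $Y$ and $X(t)=\int_0^tY(s)ds$ have the same spaces $M_t$ for $t>0$.

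\section{Brownian innovation problems}\label{sec:4}

\subsection{Finite past prediction errors}

We begin with an exact criterion.

\begin{thm}\label{thm:4.1}
Let $\lambda>0$. The process $X$ has a Brownian innovation if and only if $S_\lambda$ is nonsingular and locally absolutely continuous on $[0,\infty)$. In this case, one may take
\begin{equation}\label{eq:4.1}
B(t)=\int_0^t\{-\Sigma_\lambda'(s)\}^{-1/2}\,dN^c(s),
\end{equation}
and $(\ref{eq:1.2})$ and $(\ref{eq:1.3})$ hold with $K(t,s)=\partial_sE[X(t)B(s)^{\top}]$.
\end{thm}

\begin{proof}
Suppose that $S_\lambda$ has the stated properties. By Theorem \ref{thm:3.4}, there are no jumps and $M_t=M_t(N^c)$. The covariance of $N^c=N$ is $-\int_0^t\Sigma_\lambda'(s)ds$, and $-\Sigma_\lambda'$ is positive definite almost everywhere by Lemma \ref{lem:2.3}. So (\ref{eq:4.1}) defines a standard Brownian motion with $M_t(B)=M_t(N^c)$. Expanding $X(t)$ as a Wiener integral gives $K$.

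Conversely, suppose that $B$ exists. Then $N$ is a Wiener integral with respect to $B$, so $\Sigma_\lambda$ is absolutely continuous. Theorem \ref{thm:3.4}(c) gives $r(t)=d$ almost everywhere, and hence everywhere.
\end{proof}

\subsection{Dependence on $\lambda$}

In this subsection, we assume that
\begin{equation}\label{eq:4.2}
\int_{\R}\frac{\log\det f(\xi)}{1+\xi^2}\,d\xi>-\infty.
\end{equation}
This is the same as $\Lambda_\mu>0$, so it is implied by (\ref{eq:1.7}). We put
\[
D_\lambda(t):=\frac{\det S_\lambda(\infty)}{\det S_\lambda(t)},\qquad t\geq0.
\]

\begin{lem}\label{lem:4.2}
We have $S_\lambda(\infty)>0$ and $D_\lambda(0)=\Lambda_\mu(\lambda)$. In particular, $r(t)=d$ for all $t$.
\end{lem}

\begin{proof}
Let $w(\xi):=(\lambda-i\xi)/(\lambda+i\xi)$. The vectors $w^kZ_\lambda v$, $k\ge1$, have the same span as the vectors $(\lambda+i\xi)^{-k}v$, $k\geq1$. By the analyticity of $Z_z$ in $\re z<0$, this span is $M_{(-\infty,0]}$. So $S_\lambda(\infty)$ is the one-step prediction error of the stationary sequence $(w^{-k}Z_\lambda)_{k\in\mathbf Z}$. Under $w$, normalized arc length corresponds to $p_\lambda(\xi)d\xi$, and the spectral density of this sequence corresponds to $\pi f/\lambda$.

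By the theorem of Wiener and Masani \cite{WM}, the determinant of the one-step error is the geometric mean of the determinant of the spectral density. Thus
\[
\det S_\lambda(\infty)=(\pi/\lambda)^d\exp\int p_\lambda\log\det f\,d\xi.
\]
Since $S_\lambda(0)=(\pi/\lambda)\int p_\lambda\,d\mu$, the lemma follows.
\end{proof}

The function $D_\lambda$ is nondecreasing and left continuous, with values in $(0,1]$. Let $\kappa_\lambda$ be the measure on $[0,\infty)$ defined by
\[
\kappa_\lambda([s,t)):=\log D_\lambda(t)-\log D_\lambda(s).
\]
The next proposition shows that any mass which $\kappa_\lambda$ puts on a short interval must grow with $\lambda$.

\begin{prop}\label{prop:4.3}
For $0\le s<t$ and $\lambda>0$,
\[
\frac{\partial}{\partial\lambda}\kappa_\lambda([s,t))\ge\frac{D_\lambda(t)-D_\lambda(s)}{2\lambda}-2d(t-s).
\]
\end{prop}

\begin{proof}
We drop the index $\lambda$ from $Z$, $G$, $\Sigma$, $S$ and $D$. By (\ref{eq:2.2}), it suffices to prove that
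\begin{equation}\label{eq:4.3}
\delta:=\frac{\partial}{\partial\lambda}\log\frac{\det\Sigma(s)}{\det\Sigma(t)}\ge\frac{D(t)-D(s)}{2\lambda}.
\end{equation}
Condition (\ref{eq:3.1}) holds, and we use the notation of Proposition \ref{prop:3.1}. Define $a:M_t\to\C^d$ by $a:=\Sigma(t)^{-1}Z^*P_t^\perp G$. By (\ref{eq:2.1}), we have $aJ\phi=a_\lambda(\phi)$. Hence $(G-Za)M_u\subset M_u$ for $u\le t$, and $V_\lambda=P(G-Za)|_{\mathcal M}$.

For $u\le t$, let $\Pi_u:=P_u^\perp Z\,\Sigma(u)^{-1}Z^*P_u^\perp$. This is the projection onto $L_u(\lambda)\ominus M_u$. We have $\partial_\lambda Z=-GZ$ and $P_u^\perp GP_uZ=P_u^\perp Z\,aP_uZ$. Therefore
\[
-\frac{\partial}{\partial\lambda}\log\det\Sigma(u)
=2\re\tr\bigl(\Sigma(u)^{-1}Z^*P_u^\perp GZ\bigr)
=2\re\bigl\{\tr(\Pi_uG)+\tr(aP_uZ)\bigr\}.
\]
Subtracting the cases $u=t$ and $u=s$, we get
\[
\delta=2\re\bigl\{\tr(\Pi_tG)-\tr(\Pi_sG)+\tr(aPZ)\bigr\}.
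\]
Now $\tr(aPZ)$ is the trace of the finite rank operator $PZa|_{\mathcal M}=PG|_{\mathcal M}-V_\lambda$, and $\re G=\lambda GG^*$. By Proposition \ref{prop:3.3} with $Q=1$, we obtain $\re\tr(aPZ)\ge\lambda\|G^*P\|_2^2$. Hence
\begin{equation}\label{eq:4.4}
\delta\ge2\lambda\|G^*\tilde P\|_2^2,
\end{equation}
where $\tilde P:=P+\Pi_t-\Pi_s$ is the projection onto $L_t(\lambda)\ominus L_s(\lambda)$.

Let $\Theta:=P^\perp_{(-\infty,t]}$. The operator $G^*=\int_0^\infty e^{-\lambda u}U_{-u}\,du$ leaves $M_{(-\infty,t]}$ invariant, and $2\lambda G^*Z=Z-Z_{-\lambda}$. So $2\lambda\Theta G^*x=\Theta x$ for every $x\in L_t(\lambda)$. Using (\ref{eq:2.2}), we find that
\begin{align*}
4\lambda^2\|G^*\tilde P\|_2^2&\ge\|\Theta\tilde P\|_2^2=\|\Theta\Pi_t\|_2^2-\|\Theta\Pi_s\|_2^2\\
&=e^{-2\lambda t}\tr\bigl(\{\Sigma(t)^{-1}-\Sigma(s)^{-1}\}S(\infty)\bigr)\ge\tr(Y_t-Y_s),
\end{align*}
where $Y_u:=S(\infty)^{1/2}S(u)^{-1}S(\infty)^{1/2}$. We have $0<Y_s\le Y_t\le1$. Along the segment from $Y_s$ to $Y_t$, the adjugate matrix lies between $0$ and $1$. So
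\[
D(t)-D(s)=\det Y_t-\det Y_s\le\tr(Y_t-Y_s).
\]
Together with (\ref{eq:4.4}), this proves (\ref{eq:4.3}).
\end{proof}

\begin{prop}\label{prop:4.4}
If $\int_1^\infty D_\lambda(0)\,d\lambda/\lambda=\infty$, then $S_1$ is absolutely continuous on $[0,\infty)$. If $\int_1^\infty D_\lambda(0+)\,d\lambda/\lambda=\infty$, then $S_1$ is absolutely continuous on $(0,\infty)$.
\end{prop}

\begin{proof}
Since $\tr\bigl(S_1(0)^{-1}\{S_1(s)-S_1(t)\}\bigr)\le\kappa_1([s,t))$, it suffices to consider $\kappa_1$. Suppose that $\kappa_1(F)=2c>0$ for a compact set $F\subset[0,\infty)$ of Lebesgue measure zero. Let $O_n$ be the union of the dyadic intervals $[j2^{-n},(j+1)2^{-n})$ which meet $F$. Its length $|O_n|$ tends to $0$.

Enumerate these intervals from left to right as $[s_j,t_j)$. Put $m_j:=\kappa_\lambda([s_j,t_j))$ and $k_n(\lambda):=\kappa_\lambda(O_n)=\sum_jm_j$. Then
\[
\sum_j\{D_\lambda(t_j)-D_\lambda(s_j)\}
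\ge D_\lambda(0)\sum_je^{m_1+\dots+m_{j-1}}(e^{m_j}-1)=D_\lambda(0)(e^{k_n}-1).
\]
So Proposition \ref{prop:4.3} gives
\begin{equation}\label{eq:4.5}
k_n'(\lambda)\ge\frac{D_\lambda(0)}{2\lambda}\bigl(e^{k_n(\lambda)}-1\bigr)-2d|O_n|.
\end{equation}
Fix $L>1$. We have $k_n(1)\ge2c$ and $k_n'\ge-2d|O_n|$. Hence $k_n\ge c$ on $[1,L]$ for large $n$. Multiplying (\ref{eq:4.5}) by $e^{-k_n}$ and integrating over $[1,L]$, we obtain
\[
1\ge\frac{1-e^{-c}}{2}\int_1^LD_\lambda(0)\,\frac{d\lambda}{\lambda}-2dL|O_n|.
\]
Letting $n\to\infty$ and then $L\to\infty$ shows that $\int_1^\infty D_\lambda(0)\,d\lambda/\lambda<\infty$. This proves the first assertion. If $F\subset(0,\infty)$, then $s_1>0$ for large $n$, and $D_\lambda(0)$ may be replaced by $D_\lambda(0+)$ throughout. This proves the second.
\end{proof}

\subsection{The spectral test}

Lemma \ref{lem:4.2}, Proposition \ref{prop:4.4} and Theorem \ref{thm:4.1} together give the next theorem.

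\begin{thm}\label{thm:4.5}
If $\mu$ satisfies $(\ref{eq:1.7})$, then $X$ has a Brownian innovation. It is given by $(\ref{eq:4.1})$, and the prediction formula $(\ref{eq:1.3})$ holds.
\end{thm}

A nonzero differentiable process has no Brownian innovation, since $X'(0)$ belongs to $M_{0+}$. If the test is passed by a derivative of $X$, this is the only obstruction.

\begin{thm}\label{thm:4.6}
Let $k\ge1$, and let $X$ be $k$ times differentiable in mean square. Suppose that the measure $\xi^{2k}\mu(d\xi)$ satisfies $(\ref{eq:1.7})$. Then there is a $d$-dimensional standard Brownian motion $B$ such that
\begin{equation}\label{eq:4.6}
M_t(X)=\operatorname{span}\{X'(0),\dots,X^{(k)}(0)\}\oplus M_t(B),\qquad t>0.
\end{equation}
\end{thm}

\begin{proof}
Let $\mathcal G$ be the finite-dimensional span in (\ref{eq:4.6}). It consists of the polynomials in $\xi$ of degree less than $k$. The process $Y:=X^{(k)}-X^{(k)}(0)$ has spectral measure $\xi^{2k}\mu$, and $M_t(X)=\mathcal G+M_t(Y)$ for $t>0$. By Theorem \ref{thm:4.5}, the projections onto $M_t(Y)$ tend strongly to $0$ as $t\downarrow0$. Since $\dim\mathcal G<\infty$, it follows that $M_{0+}(X)=\mathcal G$.

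Subtracting from $(\lambda-i\xi)^{-1}$ its Taylor polynomial of degree $k-1$ leaves $(i\xi/\lambda)^k(\lambda-i\xi)^{-1}$. Hence
\[
S_\lambda(0+)\le\frac{\pi}{\lambda^{2k+1}}\int p_\lambda(\xi)\,\xi^{2k}\mu(d\xi).
\]
The measure $\mu$ satisfies (\ref{eq:4.2}), and $\int p_\lambda\log\xi^2\,d\xi=\log\lambda^2$. So the formula for $\det S_\lambda(\infty)$ gives $D_\lambda(0+)\ge\Lambda_{\xi^{2k}\mu}(\lambda)$. By Proposition \ref{prop:4.4}, $S_1$ is absolutely continuous on $(0,\infty)$. By Theorem \ref{thm:3.4}, the only jump is at $0$, and (\ref{eq:4.1}) with $\lambda=1$ defines the required $B$.
\end{proof}

\section{Fractional processes and Wiener--Hopf operators}\label{sec:5}

In this section, we assume that (\ref{eq:4.2}) holds and that $\mu$ is absolutely continuous outside $[-1,1]$. Any behavior at low frequencies compatible with (\ref{eq:4.2}) is allowed.

First, let $d=1$, so that $f$ is even. We say that $f$ is of \textit{dominated variation} if, for some $C$,
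\begin{equation}\label{eq:5.1}
0<C^{-1}f(\xi)\le f(\eta)\le Cf(\xi),\qquad1\le\xi\le\eta\le2\xi.
\end{equation}
Such an $f$ is bounded below by a power of $|\xi|$ at infinity. So there is a largest integer $k\ge0$ with $\int\xi^{2k}(1+\xi^2)^{-1}\mu(d\xi)<\infty$. It is the number of mean-square derivatives of $X$.

\begin{thm}\label{thm:5.1}
Let $d=1$, and assume $(\ref{eq:5.1})$. Then $\xi^{2k}\mu$ satisfies $(\ref{eq:1.7})$, so that $(\ref{eq:4.6})$ holds, the span being $\{0\}$ if $k=0$. In particular, the following are equivalent:
\begin{itemize}
\item[(a)] $X$ has a Brownian innovation.
\item[(b)] $\mu$ satisfies $(\ref{eq:1.7})$.
\item[(c)] $\mu(\R)=\infty$.
\end{itemize}
\end{thm}

\begin{proof}
Put $g(\xi):=\xi^{2k}f(\xi)$ and
\[
\Phi(\lambda):=\int_{|\xi|\le\lambda}\xi^{2k}\mu(d\xi),\qquad
\Psi(\lambda):=\int_{|\xi|>\lambda}\xi^{2k-2}\mu(d\xi),\qquad\lambda\geq1.
\]
By the choice of $k$, we have $\Phi(\lambda)\to\infty$ and $\Psi(\lambda)\to0$ as $\lambda\to\infty$. By (\ref{eq:5.1}),
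\[
|\log g(\xi)-\log g(\lambda)|\le C\bigl(1+\bigl|\log|\xi/\lambda|\bigr|\bigr),\qquad|\xi|\ge1.
\]
Also, $\log g$ is integrable on $[-1,1]$. Hence $\int p_\lambda\log g\,d\xi\ge\log g(\lambda)-C$. Since $\int p_\lambda\xi^{2k}d\mu\le(\Phi+\lambda^2\Psi)/(\pi\lambda)$, we get
\[
\Lambda_{\xi^{2k}\mu}(\lambda)\ge C^{-1}\gamma(\lambda),\qquad
\gamma:=\frac{2\lambda g}{\Phi+\lambda^2\Psi}.
\]
Let $\theta:=\Phi/(\Phi+\lambda^2\Psi)\in(0,1)$. From $\Phi'=2g$ and $\Psi'=-2g/\lambda^2$, we obtain
\[
\lambda\theta'=\gamma-2\theta(1-\theta),\qquad
\frac{\lambda\Phi'}{\Phi}=\frac{\gamma}{\theta},\qquad
-\frac{\lambda\Psi'}{\Psi}=\frac{\gamma}{1-\theta}.
\]
Suppose that $\int_1^\infty\gamma\,d\lambda/\lambda<\infty$. By the first equation, $\theta$ has a limit. If the limit is positive, the second equation shows that $\Phi$ is bounded. If it is zero, the third shows that $\Psi$ is bounded away from zero. Both are impossible. So $\xi^{2k}\mu$ satisfies (\ref{eq:1.7}).

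Since (c) means that $k=0$, it implies (b). Theorem \ref{thm:4.5} shows that (b) implies (a). If (c) fails, then $0\neq X'(0)\in M_{0+}$, so (a) fails.
\end{proof}

\begin{exmp}\label{exmp:5.2}
Inoue and Anh \cite{IA2} consider the processes
\[
X(t)=\int_{\R}\Bigl\{\int_{-s}^{t-s}c(u)\,du\Bigr\}dW(s),\qquad
c(u)=I_{(0,\infty)}(u)\int_0^\infty e^{-ux}\nu(dx),
\]
where $\nu\neq0$, $\int(1+x)^{-1}\nu(dx)<\infty$ and $\int_1^\infty c^2<\infty$. Here $\mu(d\xi)=f(\xi)d\xi$ with $2\pi f(\xi)=|\int(x-i\xi)^{-1}\nu(dx)|^2$. Adding the absolute values of the real and imaginary parts of the integral shows that $f(\xi)^{1/2}$ is comparable to $\int(x+|\xi|)^{-1}\nu(dx)$. So (\ref{eq:4.2}) and (\ref{eq:5.1}) hold, and $k\le1$.

By Theorem \ref{thm:5.1}, $X$ has a Brownian innovation if and only if $\int_0^1c^2=\infty$. Otherwise, its filtration is generated by $X'(0)$ and an independent Brownian motion. Under the further assumptions of \cite[\S4]{IA2}, Theorem 4.11 of that paper gives
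\[
N(t)=\int_0^t\Bigl\{e^{-\lambda s}+e^{-\lambda t}\int_0^\infty h(s,u;t)e^{-\lambda u}\,du\Bigr\}dX(s),
\]
where $h(s,u;t)$ is their series in the MA$(\infty)$ and AR$(\infty)$ coefficients. The same theorem gives a series for $\Sigma_\lambda(t)$. Thus the innovation (\ref{eq:4.1}) is explicit in these coefficients.
\end{exmp}

Next, we allow any $d$. For $H_1,\dots,H_d\in(0,1)$, let $\Omega(\xi)$ be the diagonal matrix with entries $|\xi|^{1-2H_j}$.

\begin{thm}\label{thm:5.3}
Suppose that $C^{-1}\Omega(\xi)\le f(\xi)\le C\Omega(\xi)$ for $|\xi|\ge1$. Then $X$ has a Brownian innovation.
\end{thm}

\begin{proof}
Let $\lambda\ge1$. Since $-1<1-2H_j<1$, scaling gives
\[
\int p_\lambda\,d\mu\le C\lambda^{-1}+C\Omega(\lambda)\le C'\Omega(\lambda).
\]
By (\ref{eq:4.2}) and $\int p_\lambda\log|\xi|\,d\xi=\log\lambda$, we also have
\[
\int p_\lambda\log\det f\,d\xi\ge\log\det\Omega(\lambda)-C.
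\]
So $\Lambda_\mu$ is bounded below by a positive constant on $[1,\infty)$, and Theorem \ref{thm:4.5} applies.
\end{proof}

\begin{exmp}\label{exmp:5.4}
A multivariate fBm with Hurst parameters $H_1,\dots,H_d$ has spectral density $\Omega(\xi)^{1/2}A_\pm\Omega(\xi)^{1/2}$ for $\pm\xi>0$, with constant matrices $A_\pm$. If these are positive definite, Theorem \ref{thm:5.3} applies. It also applies to any finite sum of independent processes of this kind, with $H_j$ replaced by the smallest Hurst parameter in the $j$th coordinate. The case $d=1$ with two summands, one of them a Brownian motion, is the mixed fBm of \cite{CCK}.
\end{exmp}

Finally, let $f$ be any measurable Hermitian $d\times d$ matrix function on $\R$ with $C^{-1}\le f\le C$. The block Wiener--Hopf operator $\mathcal W_f$ on $L^2((0,\infty);\C^d)$ is defined by
\[
\langle\mathcal W_f\phi,\phi\rangle=\frac1{2\pi}\int_{\R}\hat\phi^*f\hat\phi\,d\xi.
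\]
A general positive invertible operator need not factor along a continuous chain (Larson \cite{La}). The next theorem shows that $\mathcal W_f$ does. For $d=1$, it is due to Bessonov \cite{Be}.

\begin{thm}\label{thm:5.5}
There is a bounded invertible operator $A$ on $L^2((0,\infty);\C^d)$ such that $\mathcal W_f=A^*A$ and $A$ maps $L^2((0,t);\C^d)$ onto itself for every $t>0$.
\end{thm}

\begin{proof}
Take $\mu(d\xi)=f(\xi)d\xi/(2\pi)$. Then $J$ extends to an isomorphism of $L^2((0,\infty);\C^d)$ onto $M_{[0,\infty)}$, with $J^*J=\mathcal W_f$. It maps $L^2((0,t);\C^d)$ onto $M_t$. By Theorem \ref{thm:5.3} with $H_j=1/2$, there is a process $B$ with orthonormal increments such that $M_t(B)=M_t$ for all $t$. Integration with respect to $B$ is a unitary operator $I_B$ from $L^2((0,\infty);\C^d)$ onto $M_{[0,\infty)}$, which also maps $L^2((0,t);\C^d)$ onto $M_t$. Then $A:=I_B^*J$ has the required properties.
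\end{proof}

\end{document}
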